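\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Minimal cellular resolutions of all powers of all edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\begin{abstract}
Engstr\"om and Nor\'en found minimal cellular resolutions for the powers of edge ideals of paths. We prove that over any field, every power of every edge ideal has a minimal resolution supported by a CW-complex. For a fixed graph and field, all of these complexes are glued from translates of finitely many cells. The theorem holds for all ideals generated by quadratic monomials and fails for cubic ones. Its key step uses matching theory to show that the Koszul simplicial complexes of the powers have free fundamental groups. We also determine what can happen for an arbitrary monomial ideal $I$: the sets of exponents $d$ for which $I^d$ has a minimal cellular resolution are exactly the recursively enumerable sets.
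\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers and the regularity of the powers of an ideal eventually follow simple rules \cite{CHT,K93,K00}, and one would like the same to be true of the resolutions. Engstr\"om and Nor\'en \cite{EN} proposed to resolve all powers of a monomial ideal by one family of cell complexes. They found such resolutions for edge ideals of bipartite graphs, and made them minimal for paths. Minimal cellular resolutions do not exist for all monomial ideals \cite{Ve}. For edge ideals they are known in special classes, such as complete bipartite graphs \cite{Vi}, cointerval graphs \cite{DE} and forests \cite{BM}. Powers have been harder. Squarefree ideals of projective dimension one are treated in \cite{Coo}, but for a connected graph on more than three vertices neither the Scarf complex nor a Lyubeznik complex minimally resolves any power beyond the first \cite{CHM,FHHM}.

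Our main result, Theorem~\ref{thm:main}, removes all assumptions on the graph. \emph{If $I$ is generated by monomials of degree two, then every power of $I$ has a minimal cellular resolution over every field}, and one finite list of cells builds the resolutions of all the powers. To our knowledge the existence is new even for first powers. As in \cite{BW,EN,Ve}, cellular means supported by a CW-complex. Betti numbers of edge ideals can depend on the field \cite{Ka}, so the complexes cannot always be regular or independent of the field. We show that one complex works for all fields exactly when the Betti numbers allow it.

The proof has two steps. First we use homotopy theory, in place of the discrete Morse theory of \cite{EN}, to reduce the problem to the fundamental groups of the Koszul simplicial complexes: it is enough that they are free. The higher cells then come from the Hurewicz theorem, so we get no closed formula for them. The second and main step is to prove freeness. For powers of edge ideals these complexes record which vertices of a graph can be left out of a large matching. Their fundamental groups are free products of copies of $\ZZ$ and $\ZZ/2$, and we exclude $\ZZ/2$ using minimum weight matchings and Gallai's decomposition of graphs.

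We end by showing where the program of \cite{EN} has to stop. By Proposition~\ref{prop:cubic}, the main theorem fails in degree three. For general monomial ideals there is no stabilization at all. By Theorem~\ref{thm:re}, the powers with a minimal cellular resolution can be indexed by any recursively enumerable set, for example the primes or an undecidable set, and by no other set.

\section{Preliminaries}

\subsection{Monomial ideals}

Let $\kk$ be a field. The \emph{edge ideal} of a graph on $1,\ldots,n$ is the ideal of $\kk[x_1,\ldots,x_n]$ generated by $x_ix_j$ for the edges $ij$. We identify a subset of $\{1,\ldots,n\}$ with its zero/one--vector, and write $|b|$ for the sum of the coordinates of a vector $b$. The \emph{upper Koszul complex} of a monomial ideal $J$ in degree $b\in\NN^n$ is
\[ K^b(J)=\{F\subseteq\{1,\ldots,n\}\mid x^{b-F}\in J\}. \]
It gives the Betti numbers by $\beta_{i,b}(J)=\dim\tilde H_{i-1}(K^b(J);\kk)$, see Theorem 1.34 of \cite{MS}.

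\subsection{Labeled complexes}

\begin{definition}
A \emph{labeled complex} is a finite CW-complex $X$ with a label $\ell(\sigma)\in\NN^n$ on each cell, such that for every $b$ the cells with $\ell(\sigma)\leq b$ form a subcomplex $X_{\leq b}$. Removing the cells with label $b$ from it leaves $X_{<b}$.
\end{definition}

We also write labels as monomials. The incidence numbers define a complex of free modules with $\partial\sigma=\sum_\tau[\sigma:\tau]\,x^{\ell(\sigma)-\ell(\tau)}\tau$. It resolves $J$ if and only if $X_{\leq b}$ is acyclic over $\kk$ for $x^b\in J$ and empty for all other $b$. It is then a \emph{cellular resolution}, and it is minimal if and only if $[\sigma:\tau]=0$ in $\kk$ whenever $\ell(\sigma)=\ell(\tau)$, see \cite{BW,BS}. The long exact sequence of the pair $(X_{\leq b},X_{<b})$ turns this into the following statement, where $\tilde H_{-1}(\emptyset;\kk)=\kk$.

\begin{lemma}\label{lem:basis}
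A labeled complex with all labels in $J$ supports a minimal resolution of $J$ if and only if, for every $x^b\in J$, the boundaries over $\kk$ of the cells with label $b$ lie in $X_{<b}$ and form a basis of $\tilde H_*(X_{<b};\kk)$.
\end{lemma}

In that case $X_{\leq b}$ supports a minimal resolution of the ideal $J_{\leq b}$ generated by the monomials of $J$ that divide $x^b$.

\subsection{Closed sets}\label{sec:closed}

A set of minimal generators of $J$ is \emph{closed} if it consists of all those dividing some monomial. The labels in a minimal resolution are least common multiples of generators, so they can be replaced by closed sets. Hence the minimal cellular resolutions of $J$ only depend on its family of closed sets, compare \cite{GPW}.

Conversely, take a family of subsets of a finite set $V$ that is closed under intersection and contains $\emptyset$, $V$ and the singletons. Introduce a variable $z_C$ for each member $C\neq V$. The monomials $\prod_{C\not\ni v}z_C$, for $v\in V$, then have this family as their closed sets.

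\section{Free fundamental groups give minimal cellular resolutions}

We adapt the construction of minimal cell structures on simply connected spaces, see Section 4.C of \cite{Ha}. It needs Serre's form of the Hurewicz theorem \cite{Se}.

\begin{theorem}\label{thm:serre}
Let $X$ be a finite simply connected CW-complex and $j\geq2$. If $\tilde H_i(X;\kk)=0$ for $i<j$, then $H_j(X;\kk)$ is spanned by the classes of maps $S^j\to X$.
\end{theorem}

This is the Hurewicz theorem modulo the finite abelian groups whose order is invertible in $\kk$. The reduced integral homology below degree $j$ consists of such groups, and therefore also $H_j(X;\kk)=H_j(X;\ZZ)\otimes\kk$.

\begin{proposition}\label{prop:criterion}
Suppose that every component of every $K^b(J)$ has a free fundamental group. Then $J$ has a minimal cellular resolution over every field. If in addition all $K^b(J)$ have torsion-free integral homology, then one labeled complex works for all fields.
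\end{proposition}

\begin{proof}
We choose the cells with label $b$ by induction on $|b|$, keeping $X_{\leq b}$ simply connected and acyclic over $\kk$ for all $x^b\in J$. A minimal generator gets one vertex.

For any other $x^b\in J$, the complex $X_{<b}$ is covered by the subcomplexes $X_{\leq b-e_i}$. Their intersection over $i\in F$ is $X_{\leq b-F}$, so the nerve of the cover is $K^b(J)$. All non-empty intersections are simply connected and acyclic over $\kk$. By the Mayer--Vietoris and van Kampen forms of the nerve theorem, $X_{<b}$ and $K^b(J)$ have the same homology over $\kk$, the same components and the same fundamental groups, see \cite{Bj03} and Section 4.G of \cite{Ha}.

Join the components of $X_{<b}$ by as few new edges as possible. In each component, attach a $2$-cell along each element of a free basis of the fundamental group. For $j=2$ we now have a simply connected complex $X_j\supseteq X_{<b}$ whose new cells have dimension at most $j$, and their boundaries over $\kk$ lie in $X_{<b}$ and form a basis of its reduced homology below degree $j$.

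Suppose we have such a complex $X_j$ for some $j\geq 2$. It has no reduced homology over $\kk$ below degree $j$. A $j$-cycle over $\kk$ cannot involve the new cells, since their boundaries are independent in the homology of $X_{<b}$. Thus $H_j(X_j;\kk)=H_j(X_{<b};\kk)$. By Theorem~\ref{thm:serre} a basis of this space is represented by cellular maps $S^j\to X_j$. Attaching $(j+1)$-cells along them gives $X_{j+1}$.

No cells are added once $j>\dim X_{<b}$, and we let $X_{\leq b}$ be the final complex. The number of cells with label $b$ is $\sum_i\beta_{i,b}(J)$, so $X$ is finite, and Lemma~\ref{lem:basis} applies.

In the torsion-free case, do the same over $\ZZ$ and keep $X_{\leq b}$ contractible. Then $X_{<b}\simeq K^b(J)$ has free homology groups, and the ordinary Hurewicz theorem provides the attaching maps. Bases over $\ZZ$ remain bases over every field.
\end{proof}

\section{The Koszul complexes of $I^d$ are defined by matchings}\label{sec:match}

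In this section and the next, $I$ is generated by monomials of degree two, $x^b\in I^d$, and $K=K^b(I^d)$. Let $G$ be the graph with $b_i$ copies of the variable $x_i$ as vertices, where two different vertices are adjacent if the product of their variables is in $I$. Exchanging two copies of a variable is an automorphism of $G$. Let $T$ consist of one copy of each variable that occurs. If $\nu$ denotes the largest size of a matching, then
\[ K=\{F\subseteq T\mid \nu(G-F)\geq d\}. \]

The sets of vertices missed by some maximum matching of $G$ are the independent sets of a matroid, the dual of the matching matroid of Edmonds and Fulkerson \cite{EF}. We use the word \emph{independent} only in this sense. Let $D$ be the set of $x\in T$ such that $\{x\}$ is independent. By the symmetry between copies, $D$ is empty if and only if $G$ has a perfect matching.

\begin{proposition}\label{prop:easy}
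Unless $G$ has $2d+3$ vertices and $\nu(G)=d+1$, every component of $K$ has a free fundamental group.
\end{proposition}

\begin{proof}
Put $j=\nu(G)-d\geq0$. Deleting a vertex lowers $\nu$ by at most one, so adding at most $j$ elements of $T$ to an independent subset of $T$ gives a face of $K$. There are four cases.

\medskip\noindent I. The case $j=0$.

Here $K$ is a matroid complex. It is pure and shellable \cite{Bj92}, so it has dimension at most one or is simply connected.

\medskip\noindent II. The case $j\geq3$, or $j=2$ and $D\neq\emptyset$.

There is a vertex $v$ such that all sets $\{v,x,y\}\subseteq T$ are faces, so $K$ is simply connected.

\medskip\noindent III. The case $j\in\{1,2\}$ and $D=\emptyset$.

Now $G$ has a perfect matching $M$ and $2d+2j$ vertices. If $j=1$, then $K$ has dimension at most one. Let $j=2$, so that all pairs are edges of $K$. Let $H$ be the graph on $T$ of the pairs $xy$ for which $G-x-y$ has a perfect matching. A triple containing an edge of $H$ is a face. Conversely, a matching of size $d$ that misses a triple misses exactly one more vertex $u$. Its symmetric difference with $M$ contains an augmenting path starting at $u$. Augmenting along it shows that the triple contains an edge of $H$.

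Contract a spanning tree in each component of $H$. If $xy$ is a tree edge, the triangle $xyz$ makes the edges $xz$ and $yz$ homotopic. So the homotopy class of an edge only depends on the components of its ends, and is trivial if they agree. This accounts for the relations from all triangles, as each has two vertices in one component. Thus $\pi_1(K)$ is the fundamental group of the complete graph on the components of $H$.

\medskip\noindent IV. The case $j=1$ and $D\neq\emptyset$.

Fix $v\in D$. It is joined in $K$ to all other vertices. We show that the loop $vxy$ is trivial for each edge $xy$ avoiding $v$.

Suppose that $x,y\notin D$. Take a maximum matching $M$ missing $v$ and a matching $N$ of size $d$ missing $x$ and $y$. Some component $P$ of $M\triangle N$ is an augmenting path for $N$. The maximum matching $N\triangle P$ covers $x$ and $y$, so they are the ends of $P$. Then $M\triangle P$ has size $d$ and misses $v,x,y$, so $vxy$ is a face.

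Suppose that $x\in D$. By the exception in the statement, the matroid has rank at least two, so some pair $\{v,u\}$ is independent. We claim that $\{v,v'\}$ is independent for some $v'\in T-v$. If $u$ and $v$ are copies of different variables, take the copy of $u$ in $T$. Otherwise $\{x,v\}$ or $\{x,u\}$ is independent by augmentation, and by symmetry $v'=x$ works. If $\{v,x\}$ is independent or $y=v'$, then $vxy$ is a face. If not, then $\{v',x\}$ is independent by augmentation, and the faces $vv'x$, $vv'y$, $v'xy$ fill the loop.
\end{proof}

\section{The remaining complexes have free fundamental groups}

From now on $G$ has $2d+3$ vertices and $\nu(G)=d+1$. Then $K$ has dimension at most two. A triple $F\subseteq T$ is a triangle of $K$ if and only if $G-F$ has a perfect matching, and $x\in T$ is in $D$ if and only if $G-x$ has one. For the pentagon and $d=1$, the complex $K$ is a M\"obius band. We have to show that nothing like a projective plane occurs.

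\subsection{Minimum weight matchings}

Give the edges of $G$ real weights that are linearly independent over $\mathbb{Q}$. If $G-F$ has a perfect matching, let $\mu(F)$ be the one of minimum weight, regarded as a zero/one--vector.

\begin{definition}
For a triangle $F$ of $K$, put
\[ \Phi(F)=\mu(F)-\sum_{x\in F\cap D}\mu(x). \]
An element $u$ of a four-element set $Q\subseteq T$ is \emph{active} if $u\in D$ and $Q-u$ is a triangle of $K$.
\end{definition}

\begin{lemma}\label{lem:four}
Let $Q\subseteq T$ have four elements.
\begin{itemize}
\item[(i)] If $Q$ has an active element, then it has two active elements $u\neq u'$ with $\Phi(Q-u)=\Phi(Q-u')$.
\item[(ii)] No three active elements $u$ have the same $\Phi(Q-u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For active $u$, the vector $\Phi(Q-u)$ differs from $\mu(u)+\mu(Q-u)$ by a term not depending on $u$. As a multigraph, $\mu(u)+\mu(Q-u)$ has degree one on $Q$ and degree two elsewhere. It consists of cycles and two alternating paths. The path from $u$ has even length and ends at some $u'\in Q$, and the other path has odd length. So a given multigraph arises from at most two elements $u$, which proves (ii).

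Exchanging the two matchings along the even path gives perfect matchings of $G-u'$ and $G-(Q-u')$ with the same sum. Thus $u'$ is active. If $u$ is chosen to minimize the weight of the sum, then the new matchings are $\mu(u')$ and $\mu(Q-u')$. This proves (i).
\end{proof}

\begin{lemma}\label{lem:split}
Let $R\subseteq D$ with $|R|\geq4$. There is a subset $R'\subseteq R$ with $2\leq|R'|\leq|R|-2$ and the following property. If $F,F'$ are triangles with $\Phi(F)=\Phi(F')$ and $F\cap D,\,F'\cap D\subseteq R$, then $|F\cap R'|$ and $|F'\cap R'|$ differ by at most one.
\end{lemma}

\begin{proof}
For a vertex $c$ of $G$, divide the elements $p\in R$ into classes according to the edge of $\mu(p)$ at $c$. If $c\in R$, it forms a class of its own.

Assume that every $c$ has a class with at least $|R|-1$ elements. Call $c$ a $p$-vertex if its classes are $\{p\}$ and $R-p$. Each $p\in R$ is a $p$-vertex. For $p\neq q$ in $R$, there is a path from $p$ to $q$ in $\mu(p)\triangle\mu(q)$. An edge of this path at a $p$-vertex lies in $\mu(p)$ and in no other $\mu(r)$ with $r\in R$, or in all the others and not in $\mu(p)$. Its other end is therefore also a $p$-vertex. It follows that $q$ is a $p$-vertex, a contradiction.

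So at some $c$ all classes have at most $|R|-2$ elements. Then $R$ splits into two unions of classes, each with at least two elements. Let $R'$ be one that does not contain $c$. Consider the sum of the coordinates indexed by the edges at $c$ that lie in some $\mu(p)$ with $p\in R'$. This linear form is one on $\mu(p)$ for $p\in R'$, zero on $\mu(p)$ for $p\in R\setminus R'$, and zero or one on any matching. Apply it to $\Phi(F)=\Phi(F')$.
\end{proof}

\subsection{Cocycles modulo two}

Fix $v\in D$, which is joined in $K$ to all other vertices, and put $D'=D-v$. Let $H$ be the link of $v$, that is, the graph on $T-v$ of all $xy$ such that $vxy$ is a triangle. In a set $\{v,x,y,z\}$, the element $v$ is active if and only if $xyz$ is a triangle, and $x$ is active if and only if $x\in D$ and $yz\in H$.

\begin{lemma}\label{lem:product}
The group $\pi_1(K)$ is a free product of copies of $\ZZ$ and $\ZZ/2$.
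\end{lemma}

\begin{proof}
Use the edges at $v$ as a spanning tree. The edges of $H$ become trivial, which leaves a generator $g_{xy}=g_{yx}^{-1}$ for each other edge, and a relation for each triangle avoiding $v$. By Lemma~\ref{lem:four}(i), such a triangle has an edge in $H$. So every non-trivial relation has the form $g_{xy}=1$ or $g_{xy}=g_{xz}$. After eliminating generators, the only relations left identify a generator with its inverse.
\end{proof}

To exclude $\ZZ/2$, we lift every class in $H^1(K;\ZZ/2)$ to an integral class. Fix a cocycle $\eta$ modulo two. After adding a coboundary, it vanishes on the edges at $v$, and hence on $H$. Let $E$ be the graph on $T-v$ of the edges where $\eta=1$. Then $E$ and $H$ have no common edge, and each triangle of $K$ has zero or two edges in $E$.

Below, $B$ and $B'$ denote components of the graph induced by $H$ on $T\setminus D$. Let $N_B$ be the set of vertices of $D'$ with an $H$-neighbor in $B$.

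\begin{lemma}\label{lem:outside}
The sets $N_B$ have the following properties.
\begin{itemize}
\item[(i)] For $x\in D'$, the value $\eta(xy)$ is the same for all $y\in B$. It is zero if $x\in N_B$. If $x\notin N_B$, it equals $\eta(xz)$ for every $z\in N_B$.
\item[(ii)] There are no $z_1\in N_B\setminus N_{B'}$, $z_2\in N_{B'}\setminus N_B$ and $z_3\in N_B\cap N_{B'}$ with $z_1z_3,z_2z_3\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $yz\in H$ with $y\in B$. Suppose that $z\in B$, or that $z\in N_B$ and $x\notin N_B$. In $\{v,x,y,z\}$ the element $x$ is active, while $y$ and $z$ are not. By Lemma~\ref{lem:four}, $xyz$ is a triangle, so $\eta(xy)=\eta(xz)$. This proves (i), since $B$ is connected and $\eta$ vanishes on $H$.

Assume that there are vertices as in (ii), and choose $y\in B$ with $z_3y\in H$. By (i), the triple $z_1z_3y$ has exactly one edge in $E$, so it is not a triangle. In $\{v,y,z_1,z_3\}$ the element $z_1$ is active, while $v$ and $y$ are not. Thus $vz_1y$ is a triangle and $\Phi(vz_1y)=\Phi(vz_3y)$. For $i=1,3$, the element $z_2$ is active in $\{v,y,z_2,z_i\}$, while $y$ and $z_i$ are not. Thus $z_2z_iy$ is a triangle and $\Phi(z_2z_iy)=\Phi(vz_iy)$. Together with the same argument for some $y'\in B'$, this gives
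\begin{gather*}
\Phi(vz_1y)=\Phi(z_2z_3y),\qquad \Phi(vz_3y)=\Phi(z_1z_2y),\\
\Phi(vz_2y')=\Phi(z_1z_3y').
\end{gather*}
No two-element subset of $R=\{v,z_1,z_2,z_3\}$ then satisfies Lemma~\ref{lem:split}.
\end{proof}

\subsection{Orienting the cocycle}

A \emph{module} of a graph is a set of vertices such that each vertex outside it is adjacent to all or none of it. We use the following theorem of Gallai \cite{Ga}, stated for the edges of the complement.

\begin{theorem}\label{thm:gallai}
Suppose that a graph with at least two vertices and its complement are both connected. Then the maximal proper modules partition the vertices. Any two non-edges with ends in different parts are connected by a sequence of steps, each replacing a non-edge $xy$ by a non-edge $xz$ such that $yz$ is an edge.
\end{theorem}

The six-vertex projective plane appears in the next proof. It plays a similar exceptional role in the theorem of Frankl and F\"uredi \cite{FF} on triple systems in which any four points span zero or two triples.

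\begin{lemma}\label{lem:order}
Every $U\subseteq D'$ has a linear order with no $y<x<z$ such that $xy,xz\in E$ and
\begin{itemize}
\item[(a)] $yz\in H$, or
\item[(b)] $y,z\in N_B$ and $x\notin N_B$ for some $B$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction and assume $|U|\geq2$. We divide $U$ into smaller parts, order each part by induction, and place the parts one after another. Only triples with $y$ and $z$ in different parts need to be checked. By Lemma~\ref{lem:outside}(i), each $N_B\cap U$ is a module of the induced graph $E[U]$.

\medskip\noindent I. The graph $E[U]$ is disconnected.

Take its components as parts, in any order. Since $xy,xz\in E$, the vertices $y$ and $z$ are always in the same part.

\medskip\noindent II. The complement of $E[U]$ is disconnected.

Take the components of the complement as parts. Vertices in different parts are adjacent in $E$, so (a) cannot occur. A module meeting two parts is a union of parts. By Lemma~\ref{lem:outside}(ii), any two sets $N_B\cap U$ of this kind are nested or disjoint. So the parts can be ordered to make all of these sets intervals, and then (b) cannot occur.

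\medskip\noindent III. Both $E[U]$ and its complement are connected.

Take the maximal proper modules as parts. A module meeting two parts is all of $U$, so (b) cannot occur. If no edge of $H$ joins different parts, any order works. Suppose that some edge does.

Let $x,y,z\in U$ with $xy\in H$, $yz\in E$ and $xz\notin E$. Then $xyz$ is not a triangle. In $\{v,x,y,z\}$ the element $z$ is active, while $v$ and $x$ are not. Thus $xz\in H$ and $\Phi(vxz)=\Phi(vxy)$. By Theorem~\ref{thm:gallai}, all non-edges $xy$ of $E[U]$ between different parts are in $H$, and $\Phi(vxy)$ is the same vector $\phi$ for all of them.

Choose a representative of each part, and let $H_0$ be the graph induced by $H$ on the representatives. Its non-edges are in $E$. If a triple $xyz$ of representatives contains exactly one edge of $H_0$, then Lemma~\ref{lem:four}(i) shows that it is a triangle with $\Phi(xyz)=\phi$. This excludes three induced subgraphs of $H_0$.
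\begin{itemize}
\item A $3$-cycle together with $v$ contradicts Lemma~\ref{lem:four}(ii).
\item The four ends of two disjoint edges with no edge between them also contradict Lemma~\ref{lem:four}(ii).
\item An induced $5$-cycle $p_1\cdots p_5$ gives ten triangles $vp_ip_{i+1}$ and $p_ip_{i+1}p_{i+3}$ on $R=\{v,p_1,\ldots,p_5\}$, all with $\Phi=\phi$. Every pair lies in one of them, every four-element set contains one, and one of any two complementary triples is among them. Let $R'$ be given by Lemma~\ref{lem:split}. Passing to the complement if needed, $R'$ is a pair or one of the ten triangles. A pair is contained in one triangle and disjoint from another. A triangle meets itself in three points, and meets a triangle through two outside points in at most one. Both contradict Lemma~\ref{lem:split}.
\end{itemize}

Longer induced odd cycles contain the second subgraph, so $H_0$ is bipartite. Since the second subgraph is absent, the neighborhoods of the vertices on the first side are nested. Hence the representatives can be ordered so that $y$ on the first side and $z$ on the second are adjacent if and only if $y<z$. A representative between the ends of an edge of $H_0$ is then adjacent in $H_0$ to one of them.

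Order the parts in this way. In a triple as in (a) with $y,z$ in different parts, $x$ lies in a third part, because the parts are modules. Their representatives would form such a triple too, and we just excluded that.
\end{proof}

\begin{proposition}\label{prop:hard}
The group $\pi_1(K)$ is free.
\end{proposition}

\begin{proof}
Order $D'$ by Lemma~\ref{lem:order}, and orient the edges of $E$ inside $D'$ upwards. Let $xy\in E$ with $x\in D'$ and $y\in B$. By Lemma~\ref{lem:outside}(i), $x$ is outside $N_B$ and adjacent in $E$ to all of $N_B$. By (b), it lies below all of $N_B$ or above all of it. Orient $xy$ away from $x$ in the first case, which includes $N_B=\emptyset$, and towards $x$ otherwise. Orient any other edges of $E$ arbitrarily.

Consider a triangle with two edges $xy,xz\in E$. It avoids $v$, and in $\{v,x,y,z\}$ the element $v$ is active while $y$ and $z$ are not. So $x\in D'$ and $yz\in H$. Both edges point away from $x$, or both point towards it. For $y,z\in D'$ this follows from (a). Otherwise $y$ and $z$ both lie in some $B\cup N_B$, and it holds by construction.

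The integral cochain that is one on each oriented edge of $E$ and zero off $E$ is therefore a cocycle, and it reduces to $\eta$. So every homomorphism $\pi_1(K)\to\ZZ/2$ lifts to $\ZZ$. There is then no factor $\ZZ/2$ in Lemma~\ref{lem:product}.
\end{proof}

\section{A minimal cellular resolution of every power}

\begin{definition}
The \emph{pattern} of $I^d$ at $b$ is the finite set
\[ A(b,d)=\{c\in\NN^n\mid x^{b-c}\in I^d\}. \]
\end{definition}

\begin{theorem}\label{thm:main}
Let $I$ be generated by monomials of degree two, for example the edge ideal of any graph.
\begin{itemize}
\item[(i)] Over every field, every power $I^d$ has a minimal cellular resolution.
\item[(ii)] For a fixed field, these resolutions can be chosen for all $d$ so that the cells with label $b$ and their attaching maps only depend on $A(b,d)$, up to translation of the labels. Only finitely many patterns carry cells.
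\item[(iii)] One labeled complex supports a minimal resolution of $I^d$ over all fields if and only if the Betti numbers of $I^d$ do not depend on the field.
\item[(iv)] The Betti numbers $\beta_{i,b}(I^d)$ with $i\leq2$ never depend on the field.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:easy} and~\ref{prop:hard}, all components of all $K^b(I^d)$ have free fundamental groups. This gives (iv), and Proposition~\ref{prop:criterion} gives (i).

The labels in $X_{\leq b}$ are of the form $b-c$ with $c\in A=A(b,d)$. The pattern at $b-c$ is $\{c'\in\NN^n\mid c+c'\in A\}$. It is determined by $A$ and $c$, and it is smaller than $A$ if $c\neq0$. By induction on $|A|$, the complex $X_{<b}$ only depends on $A$, and we can make the choices in the proof of Proposition~\ref{prop:criterion} once for each pattern. The regularity of $I^d$ is at most $2d$ plus a constant \cite{CHT,K00}. So $|b|-2d$ is bounded, independently of $d$, in the degrees $b$ that carry cells. Since $|c|\leq|b|-2d$ for $c\in A(b,d)$, these degrees have finitely many patterns. This proves (ii).

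If one complex works for all fields, its cells count the Betti numbers over each of them. Conversely, if the Betti numbers do not depend on the field, then all $K^b(I^d)$ have torsion-free homology by the universal coefficient theorem. The last part of Proposition~\ref{prop:criterion} then gives (iii).
\end{proof}

Restricting to the squarefree labels gives minimal cellular resolutions of the squarefree powers of edge ideals as well.

\begin{remark}
Katzman \cite{Ka} found edge ideals with larger Betti numbers in characteristic two than in characteristic zero. A regular CW-complex supporting a minimal resolution in characteristic two also supports one over $\mathbb{Q}$, so regular complexes are not enough in (i). For the same ideals, a minimal cellular resolution over $\mathbb{Q}$ has too few cells to be a resolution in characteristic two. It can therefore not be reached by discrete Morse theory from a complex that works for all fields.
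\end{remark}

The degree in Theorem~\ref{thm:main} is optimal.

\begin{proposition}\label{prop:cubic}
There is an ideal generated by squarefree monomials of degree three that has a power without a minimal cellular resolution.
\end{proposition}

\begin{proof}
Let $J$ be a monomial ideal without a minimal cellular resolution, from \cite{Ve} or from Theorem~\ref{thm:re} below. We may assume that its $q$ generators have the same degree $r$. Indeed, in the model of Section~\ref{sec:closed}, replace $z_{\{v\}}$ by $z_{\{v\}}^{m_v+1}$, where $m_v$ is the degree of the generator $v$ in the variables $z_C$ with $|C|\neq1$.

For each generator $y_1\cdots y_r$ of $J$, take a cycle of length $2r+2$ on new variables. Multiply the edges of one of its two perfect matchings by $y_1,\ldots,y_r,s$ respectively, and all edges of the other by $t$, where $s$ and $t$ are two more variables. Let $I$ be generated by all of these cubic monomials, and put $d=q(r+1)$. Let $m$ be the product of $st^{(q-1)(r+1)}$ and all cycle variables, and let $x^b$ be $m$ times the least common multiple of the generators of $J$.

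A product of $d$ generators of $I$ dividing $x^b$ uses a perfect matching of each cycle. By the degrees in $s$ and $t$, exactly one of these matchings is of the first kind. So $(I^d)_{\leq b}=mJ$, which has no minimal cellular resolution. Then neither does $I^d$.
\end{proof}

\section{Powers of arbitrary monomial ideals}

Fix a recursively enumerable set $\Sigma$ of positive integers. We construct an ideal whose $d$th power has a minimal cellular resolution exactly when $d\in\Sigma$. Parts of its resolutions will be prescribed simplicial complexes, as for the nearly Scarf ideals of Peeva and Velasco \cite{PV} that Velasco \cite{Ve} used to obstruct cellular resolutions. In our construction the choice of a $2$-cell stores an element of a group, and the $3$-cells force equations between the stored elements.

\subsection{Two groups}

Let $P$ be the wedge of two copies of the presentation complex of the binary icosahedral group $\langle p,q\mid p^5=q^3=(pq)^2\rangle$. It is acyclic over $\ZZ$. Its fundamental group $\Pi$ is a free product of two finite groups, so it is residually finite and has an element $a$ of infinite order. We use three known results.
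\begin{itemize}
\item If $w\in\Pi*\langle t\rangle$ has non-zero exponent sum in $t$, then $\Pi$ embeds in the quotient by the relation $w=1$. Gerstenhaber and Rothaus \cite{GR} proved this for finite groups, and it follows for $\Pi$ by passing to finite quotients.
\item Every finitely generated recursively presented group embeds in a finitely presented group \cite{Hi}, and then in a finitely presented acyclic group \cite{BDM}.
\item For a connected complex $X$, the map $H_2(X)\to H_2(\pi_1X)$ is onto and vanishes on the classes of spheres, with coefficients in $\ZZ$ or $\kk$. Over $\ZZ$ these classes form the kernel. This is Hopf's theorem, see Section II.5 of \cite{Br}.
\end{itemize}

In $\Pi*\langle\beta\rangle$, the elements $a^j\beta a^{-j}$ freely generate a free subgroup. Form the HNN extension in which a new letter $\gamma$ commutes with those for which $j=6d-5$ and $d\in\Sigma$. Embed it in a finitely presented acyclic group $L$. By Britton's lemma,
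\begin{equation}\label{eq:word}
[a^{6d-5}\beta a^{5-6d},\gamma]=1\text{ in }L\quad\Longleftrightarrow\quad d\in\Sigma.
\end{equation}
By Hopf's theorem, a basis of the second homology of a presentation complex of $L$ can be filled by $3$-cells. This gives a finite acyclic complex $W$ with fundamental group $L$.

\subsection{Complexes that test equations}

Let $Y$ and $Y'$ be copies of a triangulation of $P\vee S^1$, with fundamental groups $\Pi*\langle t\rangle$ and $\Pi*\langle t'\rangle$. Given two words in $L*\langle t,t'\rangle$, we define a simplicial complex $Z$.
\begin{itemize}
\item[1)] Connect $P\subset Y$ and $P\subset Y'$ to $W$ by mapping cylinders of a map inducing the inclusion $\Pi\subset L$.
\item[2)] For each of the two words $u$, wedge on two new copies $P_1,P_2$ of $P$ and attach a $2$-cell along $[[u,a_1],a_2]$, where $a_i$ is the copy of $a$ in $\Pi_i=\pi_1(P_i)$.
\item[3)] Replace the result, up to homotopy equivalence fixing $Y\sqcup Y'$, by a finite simplicial complex with $Y\sqcup Y'$ as an induced subcomplex.
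\item[4)] Add a cone over the copy of $P_1$ that belongs to the second word. Its apex $g$ is the \emph{switch}.
\end{itemize}
Let $Z^\circ$ be $Z$ or $Z-g$. The first word is always \emph{in force}, and the second is in force if $g$ is absent. As closed sets we take the faces of $Z^\circ$ and the vertex sets $V(Y)$, $V(Y')$ and $V=V(Z^\circ)$. A \emph{resolution of $Z^\circ$} is a minimal cellular resolution for this family of closed sets.

\begin{lemma}\label{lem:test}
Over any field the following holds.
\begin{itemize}
\item[(i)] In a resolution of $Z^\circ$, the only cell with label $V(Y)$ is a $2$-cell attached along a loop in the $1$-skeleton of $Y$. Let $Q$ be the quotient of $\pi_1(Y)$ by this loop, and define $Q'$ in the same way. Then $\Pi$ embeds in $Q$ and $Q'$, and the words in force are trivial in $\Gamma=Q*_\Pi L*_\Pi Q'$.
\item[(ii)] If the words in force become trivial in $L$ for $t=a^i$ and $t'=a^j$, then there is a resolution of $Z^\circ$ obtained from $Z^\circ$ by attaching $2$-cells to $Y$ and $Y'$ along any given edge loops representing $ta^{-i}$ and $t'a^{-j}$, and then two $3$-cells.
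\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be a resolution. We use Lemma~\ref{lem:basis} and induction on the faces $F$ of $Z^\circ$. Exactly one cell has label $F$, and it has the dimension of $F$. These cells form a subcomplex with the same $1$-skeleton as $Z^\circ$. Since simplices are contractible, the identity on the $1$-skeleton extends to a cellular map to $Z^\circ$ that sends the cell with label $F$ into $F$. It is an isomorphism on chains over $\kk$, as each cell has a non-zero boundary. Gluing along this map does not change the labeled chain complex, so we may assume that $Z^\circ\subseteq X$.

As $Y$ has the homology of a circle, there is one cell with label $V(Y)$. It is a $2$-cell, attached along a word with non-zero exponent sum in $t$. Hence $\Pi$ embeds in $Q$, and likewise in $Q'$.

The complex $X_{<V}$ is $Z^\circ$ with these two $2$-cells. Without the $2$-cells of step 2) it would be acyclic over $\kk$, so its reduced homology is concentrated in degree two. All cells with label $V$ are therefore $3$-cells. Their attaching maps go into $X_{<V}$ and span $H_2(X_{<V};\kk)$. By Hopf's theorem, $H_2(\pi;\kk)=0$ for $\pi=\pi_1(X_{<V})$.

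Suppose that a word $u$ in force is non-trivial in $\Gamma$. Then $[u,a_1]$ has infinite order in $\Gamma*\Pi_1$. Killing the two copies of $\Pi$ for the other word retracts $\pi$ onto the amalgam
\[ (\Gamma*\Pi_1)*_{\langle[u,a_1]\rangle}\ZZ^2*_{\langle a_2\rangle}\Pi_2. \]
The amalgamated subgroups are infinite cyclic. By the Mayer--Vietoris sequence, $H_2(\ZZ^2;\kk)=\kk$ injects into the homology of the amalgam, and hence into that of $\pi$. This contradiction proves (i).

For (ii), attach the two given $2$-cells. Without the $2$-cells of step 2) the complex is acyclic over $\ZZ$. Both attaching maps of step 2) are null-homotopic in it, since $u=1$ or $a_1=1$. So $X_{<V}$ is homotopy equivalent to the wedge of an acyclic complex and two $2$-spheres, and we fill the spheres.
\end{proof}

\subsection{An ideal with room for the complexes}

Identify $\RR^2$ with $\RR^3/\RR\one$ by setting the last coordinate to zero, where $\one=(1,1,1)$. Triangulate the plane by cutting each unit square along its diagonal of slope one. The smallest simplex containing a point $y$ has the vertices $\lfloor y+s\one\rfloor$ for $s\in\RR$. Label a lattice point $p$ by
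\[ \lambda(p)=6p-2|p|\one\in\ZZ^3. \]
We allow negative exponents, since multiplying an ideal by a monomial removes them. Let $B$ be generated by the monomials $x^{\lambda(p)}$ for the lattice points of $R_1$, where $R_d=[0,3d]\times[0,d]$. Then $B^d$ is generated in the same way from $R_d$. This is the Laplacian lattice of a triangle, whose resolutions are studied in \cite{MaS}.

Label each simplex by the least common multiple of its vertices. For an edge or triangle $\rho$, put $u_\rho=\ell(\rho)-\one$, and let $\st(\rho)$ be the union of the triangles containing $\rho$.

\begin{lemma}\label{lem:room}
Let $\rho$ be a triangle or an interior edge of $R_d$.
\begin{itemize}
\item[(i)] The complex $R_d$ supports a minimal resolution of $B^d$. Each vertex of a triangle $\tau$ is, in some coordinate, the only vertex of $\tau$ whose label exceeds $u_\tau$.
\item[(ii)] Let $w\geq u_\rho$. If $x^w\in B^d$, then $\st(\rho)_{\leq w}$ is contractible. Otherwise $w\leq u_\tau$ for a triangle $\tau\supseteq\rho$.
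\item[(iii)] For a triangle $\tau$ we have $x^{u_\tau}\notin B^d$, and $u_\rho\leq u_\tau$ if and only if $\rho\subseteq\tau$. The three edges $f$ of $\tau$ have $u_f=u_\tau-2e_i$ for $i=1,2,3$.
\item[(iv)] If $\rho'$ and $\rho''$ are edges or triangles of $R_1$, then $x^{u_{\rho'}+u_{\rho''}}\in B^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Up to translations and permutations of the coordinates, every edge $f$ has the vertex labels $(0,0,0)$ and $(2,2,-4)$. Its triangles $\tau$ and $\tau'$ have the further vertex labels $(4,-2,-2)$ and $(-2,4,-2)$. Then
\[ u_f=(1,1,-1),\qquad u_\tau=(3,1,-1),\qquad u_{\tau'}=(1,3,-1). \]
This shows the last statements of (i) and (iii).

The vectors $\lambda(p)/2$ have sum zero and coordinates that are congruent modulo three. If $\lambda(p)\leq u_\tau$, then $\lambda(p)/2=(1,0,-1)$, which is impossible. So $x^{u_\tau}$ and $x^{u_{\tau'}}$ are not in $B^d$, and the four vertices give
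\[ B^d:x^{u_\tau}=\langle x_3,x_2,x_1\rangle,\qquad B^d:x^{u_f}=\langle x_3,x_1x_2,x_1^3,x_2^3\rangle. \]
The only non-empty induced subcomplex of $\tau\cup\tau'$ that is not contractible consists of the two vertices outside $f$. It does not occur, since $x_1x_2$ divides $x_1^3x_2^3$. This proves (ii).

Every triangle is a translate of $\tau$ or $\tau'$, and $u_\tau-u_{\tau'}$ is not a value of $\lambda$. So different triangles have different vectors $u$, all with the same sum. The rest of (iii) now follows from (ii).

For (i) we use tropical convexity \cite{DS}. The set of $p\in\ZZ^3$ that represent points of $R_d$ and satisfy $\lambda(p)\leq w$ is closed under adding $\pm\one$ and under coordinatewise maximum. Taking floors commutes with maxima. So the preimage of $(R_d)_{\leq w}$ in $\RR^3$ is closed under adding real multiples of $\one$ and under maximum. If it contains a point $o$, move each of its points $y$ along $\max(y,o+s\one)$, with $s$ running from the smallest to the largest coordinate of $y-o$. This contracts $(R_d)_{\leq w}$. Minimality follows from the last statement of (i).

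For (iv), we may assume that $\rho'$ and $\rho''$ are edges. In each coordinate, the label of a vertex of an edge $f$ exceeds $u_f$ by one or is smaller by at least one. Choose the vertex of $\rho'$ that exceeds $u_{\rho'}$ in only one coordinate, and the vertex of $\rho''$ that does not exceed $u_{\rho''}$ in that coordinate. The sum of their labels is at most $u_{\rho'}+u_{\rho''}$.
\end{proof}

\subsection{The powers with minimal cellular resolutions}

We now add generators to $B$ whose products with each other are absorbed by $B^2$. A similar device is used to prescribe depth functions in \cite{HNTT}.

\begin{theorem}\label{thm:re}
Let $\kk$ be a field. A set of positive integers is of the form
\[ \{d\mid I^d\text{ has a minimal cellular resolution over }\kk\} \]
for some monomial ideal $I$ if and only if it is recursively enumerable. The generators of $I$ can be chosen independently of $\kk$.
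\end{theorem}

\begin{proof}
First let $I$ be given. An attaching map may be changed by a homotopy inside the cells of lower dimension and dividing label without changing the labeled chain complex. By simplicial approximation, labeled complexes are described up to such changes by finite lists of simplicial maps from subdivided spheres, with simplicial mapping cones in place of the cells. These lists can be enumerated. For each of them the incidence numbers can be computed, and Lemma~\ref{lem:basis} can be checked over the prime field. So the set is recursively enumerable.

\medskip\noindent\emph{The ideal.} Now let $\Sigma$ be given. Number the triangles $\tau_i$ of the strip $\RR\times[0,1]$ from left to right, so that $R_1$ consists of $\tau_{-1},\ldots,\tau_4$. Let $f_i$ be the edge between $\tau_i$ and $\tau_{i+1}$. Take a copy $Y_i$ of $Y$ for each $f_i$, with circle $t_i$. For each $\tau_i$, take a complex $Z_i$ as above with $Y=Y_{i-1}$ and $Y'=Y_i$, and with all other vertices new. Its first word is $t_{i-1}at_i^{-1}$. Its second word is
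\[ t_ia^{-2}\ \text{ for even }i,\qquad [t_i\beta t_i^{-1},\gamma]\ \text{ for odd }i. \]
Do this in all horizontal strips, invariantly under translation by $\ZZ^2$. The \emph{site} of a vertex of $Y_i$ is $f_i$, and the site of any other vertex of $Z_i$ is $\tau_i$.

Take a variable $z_C$ for each proper closed set $C$ of $Z_1$ or $Z_2$. A vertex $v$ with site $\rho$ gets the monomial
\[ m_v=x^{u_\rho}\prod z_C, \]
where the product is over those $C$ with no translate containing $v$. A proper closed set meets at most one of $Y$ and $Y'$. Hence the translates of $C$ together cut out a closed set of every $Z_i$. It follows that the $z$-parts of the monomials define exactly the prescribed closed sets on $Z_i$, and on $Z_i$ without its switch. By Lemma~\ref{lem:room}(iii), the $x$-parts add no further closed sets there.

Let $J$ be generated by the $m_v$ for the vertices of $Z_1$ and $Z_2$ other than their switches, and for the switches of $Z_{-1}$ and $Z_4$. Put $I=B+J$. By Lemma~\ref{lem:room}(iv) we have $J^2\subseteq B^2$, so
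\[ I^d=B^d+B^{d-1}J. \]
Multiplication by $x^{\lambda(p)}$ translates the monomials $m_v$ by $p$. Put $N=6d-4$. In each of the $d$ strips of $R_d$, the generators of $B^{d-1}J$ thus correspond to
\begin{itemize}
\item the vertices of $Z_1,\ldots,Z_N$, except the switches of $Z_2$ and $Z_{N-1}$, and
\item the switches of $Z_{-1}$ and $Z_{N+2}$.
\end{itemize}
Write $Z_i^\circ$ for the part of $Z_i$ that is present. By Lemma~\ref{lem:room}(iii), its vertices are exactly the generators of $I^d$ dividing $x^{u_{\tau_i}}\prod_Cz_C$.

\medskip\noindent\emph{A resolution forces $d\in\Sigma$.} A minimal cellular resolution of $I^d$ restricts to a resolution of $Z_i^\circ$ for $1\leq i\leq N$. The group $Q_i$ that Lemma~\ref{lem:test}(i) assigns to $Y_i$ is the same from both sides, and it embeds in the amalgams on both sides. The second word of $Z_2$ gives $t_2=a^2$ in $Q_2$. The first words then give $t_i=a^i$ in $Q_i$ for $0\leq i\leq N$. Since $N-1=6d-5$, the second word of $Z_{N-1}$ and \eqref{eq:word} give $d\in\Sigma$.

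\medskip\noindent\emph{A resolution for $d\in\Sigma$.} The values $t_i=a^i$ satisfy all words in force. Lemma~\ref{lem:test}(ii) gives resolutions of $Z_1^\circ,\ldots,Z_N^\circ$ that agree over the $Y_i$. Let $U$ be their union over all strips, together with the remaining switches as isolated vertices. A cell $\sigma$ of $U$ has site $\rho(\sigma)=f_i$ if its closed set lies in $Y_i$, and otherwise the triangle it belongs to. Its label is $x^{u_{\rho(\sigma)}}$ times a non-trivial monomial in the $z_C$.

Let $X$ be the part of the join $U*R_d$ consisting of $U$, $R_d$, and the cells $\sigma*\theta$ with $\theta$ a face of $\st(\rho(\sigma))$. It is a subcomplex, since the sites of the cells in the boundary of $\sigma$ are contained in $\rho(\sigma)$. Label $\sigma*\theta$ by the least common multiple of the two labels.

Consider a monomial $x^wz^c$ of $I^d$. If $x^w\notin B^d$, then $w\leq u_\tau$ for a triangle $\tau$ by Lemma~\ref{lem:room}(ii). So $X_{\leq(w,c)}$ is a non-empty restriction of the resolution over $\tau$, and it is acyclic. If $x^w\in B^d$, then $(R_d)_{\leq w}$ is acyclic. Filter the chains of $X_{\leq(w,c)}$ relative to it by the dimension of $\sigma$. The quotients are sums of shifted augmented chain complexes of the complexes $\st(\rho(\sigma))_{\leq w}$, and these are exact by Lemma~\ref{lem:room}(ii). So $X$ supports a resolution of $I^d$.

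In the boundary of $\sigma*\theta$, removing a vertex of $\theta$ lowers the $x$-part of the label by Lemma~\ref{lem:room}(i). Replacing $\sigma$ by a cell with non-zero incidence number, or omitting $\sigma$ if it is a vertex, lowers the $z$-part. Hence the resolution is minimal.
\end{proof}

\begin{remark}
The set of complexes $K^b(I^d)$ that occur for a given $d$ can be computed, and it takes finitely many values as $d$ varies. Taking $\Sigma$ undecidable shows that this set does not determine whether a minimal cellular resolution exists. So no condition on the individual Koszul complexes, like the one in Proposition~\ref{prop:criterion}, can be both necessary and sufficient.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM}
Margherita Barile and Antonio Macchia.
Minimal cellular resolutions of the edge ideals of forests.
\emph{Electron. J. Combin.} {\bf 27} (2020), Paper 2.41.

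\bibitem{BW}
Ekkehard Batzies and Volkmar Welker.
Discrete Morse theory for cellular resolutions.
\emph{J. Reine Angew. Math.} {\bf 543} (2002), 147--168.

\bibitem{BDM}
Gilbert Baumslag, Eldon Dyer and Charles F. Miller III.
On the integral homology of finitely presented groups.
\emph{Topology} {\bf 22} (1983), 27--46.

\bibitem{BS}
Dave Bayer and Bernd Sturmfels.
Cellular resolutions of monomial modules.
\emph{J. Reine Angew. Math.} {\bf 502} (1998), 123--140.

\bibitem{Bj92}
Anders Bj\"orner.
The homology and shellability of matroids and geometric lattices.
In \emph{Matroid applications}, Cambridge University Press, 1992, 226--283.

\bibitem{Bj03}
Anders Bj\"orner.
Nerves, fibers and homotopy groups.
\emph{J. Combin. Theory Ser. A} {\bf 102} (2003), 88--93.

\bibitem{Br}
Kenneth S. Brown.
\emph{Cohomology of groups.}
Graduate Texts in Mathematics, 87. Springer-Verlag, 1982.

\bibitem{CHM}
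Trung Chau, T\`ai Huy H\`a and Aryaman Maithani.
Minimal cellular resolutions of powers of graphs.
arXiv:2404.04380.

\bibitem{Coo}
Susan Cooper, Sabine El Khoury, Sara Faridi, Sarah Mayes-Tang, Susan Morey, Liana \c{S}ega and Sandra Spiroff.
Powers of graphs \& applications to resolutions of powers of monomial ideals.
arXiv:2108.07703.

\bibitem{CHT}
S. Dale Cutkosky, J\"urgen Herzog and Ng\^o Vi\^et Trung.
Asymptotic behaviour of the Castelnuovo--Mumford regularity.
\emph{Compositio Math.} {\bf 118} (1999), 243--261.

\bibitem{DS}
Mike Develin and Bernd Sturmfels.
Tropical convexity.
\emph{Doc. Math.} {\bf 9} (2004), 1--27.

\bibitem{DE}
Anton Dochtermann and Alexander Engstr\"om.
Cellular resolutions of cointerval ideals.
\emph{Math. Z.} {\bf 270} (2012), 145--163.

\bibitem{EF}
Jack Edmonds and D. R. Fulkerson.
Transversals and matroid partition.
\emph{J. Res. Nat. Bur. Standards Sect. B} {\bf 69B} (1965), 147--153.

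\bibitem{EN}
Alexander Engstr\"om and Patrik Nor\'en.
Cellular resolutions of powers of monomial ideals.
arXiv:1212.2146.

\bibitem{FHHM}
Sara Faridi, T\`ai Huy H\`a, Takayuki Hibi and Susan Morey.
Scarf complexes of graphs and their powers.
arXiv:2403.05439.

\bibitem{FF}
Peter Frankl and Zolt\'an F\"uredi.
An exact result for 3-graphs.
\emph{Discrete Math.} {\bf 50} (1984), 323--328.

\bibitem{Ga}
Tibor Gallai.
Transitiv orientierbare Graphen.
\emph{Acta Math. Acad. Sci. Hungar.} {\bf 18} (1967), 25--66.

\bibitem{GPW}
Vesselin Gasharov, Irena Peeva and Volkmar Welker.
The lcm-lattice in monomial resolutions.
\emph{Math. Res. Lett.} {\bf 6} (1999), 521--532.

\bibitem{GR}
Murray Gerstenhaber and Oscar S. Rothaus.
The solution of sets of equations in groups.
\emph{Proc. Nat. Acad. Sci. U.S.A.} {\bf 48} (1962), 1531--1533.

\bibitem{HNTT}
T\`ai Huy H\`a, Hop Dang Nguyen, Ng\^o Vi\^et Trung and Tran Nam Trung.
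Depth functions of powers of homogeneous ideals.
\emph{Proc. Amer. Math. Soc.} {\bf 149} (2021), 1837--1844.

\bibitem{Ha}
Allen Hatcher.
\emph{Algebraic topology.}
Cambridge University Press, 2002.

\bibitem{Hi}
Graham Higman.
Subgroups of finitely presented groups.
\emph{Proc. Roy. Soc. London Ser. A} {\bf 262} (1961), 455--475.

\bibitem{Ka}
Mordechai Katzman.
Characteristic-independence of Betti numbers of graph ideals.
\emph{J. Combin. Theory Ser. A} {\bf 113} (2006), 435--454.

\bibitem{K93}
Vijay Kodiyalam.
Homological invariants of powers of an ideal.
\emph{Proc. Amer. Math. Soc.} {\bf 118} (1993), 757--764.

\bibitem{K00}
Vijay Kodiyalam.
Asymptotic behaviour of Castelnuovo--Mumford regularity.
\emph{Proc. Amer. Math. Soc.} {\bf 128} (2000), 407--411.

\bibitem{MaS}
Madhusudan Manjunath and Bernd Sturmfels.
Monomials, binomials and Riemann--Roch.
\emph{J. Algebraic Combin.} {\bf 37} (2013), 737--756.

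\bibitem{MS}
Ezra Miller and Bernd Sturmfels.
\emph{Combinatorial commutative algebra.}
Graduate Texts in Mathematics, 227. Springer-Verlag, 2005.

\bibitem{PV}
Irena Peeva and Mauricio Velasco.
Frames and degenerations of monomial resolutions.
\emph{Trans. Amer. Math. Soc.} {\bf 363} (2011), 2029--2046.

\bibitem{Se}
Jean-Pierre Serre.
Groupes d'homotopie et classes de groupes ab\'eliens.
\emph{Ann. of Math. (2)} {\bf 58} (1953), 258--294.

\bibitem{Ve}
Mauricio Velasco.
Minimal free resolutions that are not supported by a CW-complex.
\emph{J. Algebra} {\bf 319} (2008), 102--114.

\bibitem{Vi}
Daniel Visscher.
Minimal free resolutions of complete bipartite graph ideals.
\emph{Comm. Algebra} {\bf 34} (2006), 3761--3766.

\end{thebibliography}
\end{document}
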